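# Asymptotic redundancy of the Lempel–Ziv parsing and digital search trees for mixing sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 1978 Lempel–Ziv algorithm grows a digital search tree out of a single string. Its redundancy has been determined asymptotically for memoryless and for Markov sources. We determine it for every stationary source over a finite alphabet whose $\beta$-mixing coefficients are summable. On a text of length $n$ the redundancy is asymptotic in $L^1$ to $\kappa hn/\log n$, where $h$ is the entropy rate and $\kappa$ is given explicitly in terms of a perpetuity. For arithmetic sources, $\kappa$ is replaced by a continuous periodic function. The mixing condition is best possible: every non-summable rate admits a source whose redundancy is of larger order than $n/\log n$. We also find the limit law of the state of the source at the phrase boundaries, and for this no mixing rate is needed.

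## 1 Introduction

The parsing scheme of Ziv and Lempel [22] cuts a text into phrases, each being the shortest word that is not yet a phrase. The phrases are the nodes of a digital search tree (DST), and the length of the text is the path-length of this tree. This connection is a principal motivation for the precise analysis of random DSTs, such as that of Hwang, Fuchs and Zacharovas [8] for independent strings of fair bits.

**The redundancy problem.** The Lempel–Ziv code attains the entropy rate of every stationary ergodic source. The next question is by how much its length exceeds the information content of the text. No rate holds for all ergodic sources [20], and the exact answers available concern sources of finite memory. We determine the redundancy under a mixing condition alone, and we show that the condition cannot be weakened.

**The effect of memory.** For a memoryless source the phrases are inserted as independent strings, and the tree obeys a binomial splitting recurrence. For a source with memory, two difficulties arise.

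- The law of a phrase depends on the state of the source when the phrase begins. That state is selected by the tree, which is itself built from the earlier phrases.
- Only about one position in $\log n$ is a phrase boundary. Stationarity therefore gives no information on the boundaries, and they could all fall at exceptional positions where forgetting the past is expensive.

**A perpetuity.** The analysis in [8] is organized around the product $\prod_{j\ge0}(1+s2^{-j})$. Its reciprocal is the Laplace transform of $\sum_{j\ge0}\xi_j2^{-j}$, where the $\xi_j$ are independent standard exponential variables. For a general source we replace $2^{-j}$ by the conditional probability of the last $j$ letters. The resulting random series $S$ determines both the law of the source at the boundaries and the redundancy.

**Organization of this paper.** Section 2 states the results. Section 3 treats DSTs of independent strings, and Section 4 transfers the conclusions to the Lempel–Ziv dictionary. Section 5 controls the exceptional boundaries. The theorems are proved in Section 6.

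## 2 The Lempel–Ziv parsing

### 2.1 Sources and phrases

Logarithms are natural. Let $(X_t)_{t\in\mathbb Z}$ be a stationary process over an alphabet of $b\ge2$ letters, realized on its sequence space $(\Omega,\mathbb P)$ with shift $T$. Write $X_s^t=X_s\cdots X_t$ and $\mathcal F_t=\sigma(X_s:s\le t)$.

Let $P$ be the law of $X_1^\infty$, and let $\pi_t$ be the conditional law of $X_{t+1}^\infty$ given $\mathcal F_t$. As in Knight's prediction process [14], we regard $\pi_t$ as the *state* of the source. For a law $Q$ on infinite strings, $Q(v)$ is the probability of the prefix $v$, and $Q(\cdot|v)$ is the law of what follows that prefix. The total variation norm is $\|\cdot\|$. Put
$$
I(s,t):=-\log\pi_s(X_{s+1}^t),\qquad h:=\mathbb E\,I(0,1).
$$
Then $I(s,t)+I(t,u)=I(s,u)$, and $h$ is the entropy rate. The mixing coefficients
$$
\beta(k):=\mathbb E\sup_B\bigl|\mathbb P(X_{k+1}^\infty\in B\mid\mathcal F_0)-P(B)\bigr|
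$$
are non-increasing. *Throughout, we assume that $h>0$ and that the source is weak Bernoulli, that is, $\beta(k)\to0$.* In particular it is ergodic. We call it *arithmetic* if $I(0,1)\equiv\psi\circ T-\psi \pmod\theta$ for some $\theta>0$ and some measurable $\psi$.

**Phrases.** Let $t_0=0$. The phrase $w_j=X_{t_{j-1}+1}^{t_j}$ is the shortest non-empty prefix of $X_{t_{j-1}+1}^\infty$ that differs from $w_1,\dots,w_{j-1}$. The number of phrases of $X_1^n$ is $M_n:=\min\{j:t_j\ge n\}$.

The $j$-th phrase is coded by one of $j$ pointers and one letter. Ignoring rounding, the pointwise redundancy is therefore
$$
R_n:=\sum_{j\le M_n}\log(jb)+\log P(X_1^n).
$$
We abbreviate $m:=M_n$ and $N:=hn/\log n$. It is classical [22], [21, §II.2] that
$$
m\le CN\ \text{ for every text},\qquad m/N\to1\ \text{ almost surely}. \tag{1}
$$
Here and below, $C$ and $c$ are positive constants that do not depend on $n$.

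### 2.2 Known and new results

**Known results.** Plotnik, Weinberger and Ziv [18] bounded the redundancy by $O(n\log\log n/\log n)$ for finite-state sources. Louchard and Szpankowski [16], building on [9], found the exact asymptotics of $\mathbb E(R_n)$ for memoryless sources and conjectured a formula for Markov sources. Savari [19] proved the bound $O(n/\log n)$ for unifilar Markov sources; see also Kieffer and Yang [13].

The closest earlier work is that of Jacquet and Szpankowski [10], which follows [11]. They give an asymptotic expression for the redundancy of Markov sources by studying the letter that follows each phrase. For DSTs of independent strings, Hun and Vallée [7] treat general sources under analytic hypotheses on a Dirichlet series.

**New results.** Let $\xi_j$, $j\in\mathbb Z$, be independent standard exponential variables, independent of the source. Define
$$
S:=\sum_{j\le0}\xi_j\,e^{-I(j,0)} .
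$$
Let $\mathcal P$ be the set of laws that are absolutely continuous with respect to $P$. We identify them with their densities, so that $\mathcal P$ is a closed subset of $L^1(P)$. We will see that $\pi_0\in\mathcal P$ almost surely and that $\mathbb E(1/S)=h$. Hence
$$
\nu(\varphi):=\frac1h\,\mathbb E\,\frac{\varphi(\pi_0)}S
$$
defines a probability measure on $\mathcal P$. For any probability measure $\nu'$ on $\mathcal P$, let
$$
\mathcal I(\nu'):=\min_Q\int\mathrm{KL}(\pi\,\|\,Q)\,\nu'(d\pi)\in[0,\infty]. \tag{2}
$$
The minimum is attained at the barycentre $Q=\int\pi\,\nu'(d\pi)$. Thus $\mathcal I(\nu)$ is the mutual information between the past and the future after the source has been reweighted by $1/(hS)$.

**Theorem 2.1.** *Assume $\sum_k\beta(k)<\infty$. There is a continuous periodic function $\Phi\ge\log\frac b{b-1}$ such that*
$$
\mathbb E\left|\frac{R_n}N-\Phi(\log N)\right|\to0,\qquad
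\mathbb E(M_n)=\frac{hn}{\log(bN)-1-\Phi(\log N)+o(1)} .
$$
*If the source is not arithmetic, then $\Phi$ equals the finite constant*
$$
\boxed{\ \kappa=\log b+\frac1h\,\mathbb E\,\frac{\log S}S+\mathcal I(\nu).\ } \tag{3}
$$

In the arithmetic case $\Phi$ is given by (16) below. No positivity or continuity of the conditional probabilities is assumed. The theorem covers, for example:

- hidden Markov sources over a finite irreducible aperiodic chain;
- Gibbs measures of Hölder potentials on mixing subshifts of finite type [5];
- renewal sequences with aperiodic gaps of finite variance [17].

The next result needs no rate of mixing.

**Theorem 2.2.** *For every weak Bernoulli source the following hold.*

1. *If the source is not arithmetic, then $m^{-1}\sum_{j\le m}\delta_{\pi_{t_j}}\to\nu$ weakly, in probability.*
2. *If $\mathcal I(\nu)=\infty$, then $R_n/N\to\infty$ in probability.*

Summability is the exact threshold for a redundancy of order $n/\log n$.

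**Theorem 2.3.** *Let $\delta_1\ge\delta_2\ge\cdots>0$ and $\sum_k\delta_k=\infty$. There is a weak Bernoulli source on four letters with $\beta(k)\le\delta_k$ for all $k\ge1$, for which $R_n/N\to\infty$ in probability.*

**Sketch of our approach.** The redundancy is essentially the sum of the *costs*
$$
r_j:=\log N-I(t_{j-1},t_j).
$$
A phrase boundary may be an exceptional position, but a randomly chosen interior point of a phrase is not. We use this fact twice. First, we cut the dictionary at a random depth, and find below the cut a forest that is close to a forest of DSTs of independent strings. This gives the limiting behaviour of the costs. Second, we show that a phrase of moderate cost is unlikely to end at an expensive position. This gives a recursive inequality for the tails of the costs, and hence their uniform integrability.

## 3 Digital search trees. I. Independent strings

### 3.1 Information with and without the past

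Put $a:=2+\log b$ and $J(s,t):=-\log P(X_{s+1}^t)$, and define
$$
Z(s):=\sup_{t\ge s}|J(s,t)-I(s,t)|,\qquad G(s):=\sup_{t\ge s}\bigl(J(s,t)-I(s,t)\bigr).
$$
Since $J(t,u)\le J(s,u)$ for $s\le t\le u$, we have
$$
G(t)\le Z(s)+I(s,t)\qquad(s\le t). \tag{4}
$$

**Lemma 3.1.** *For integers $x\ge1$,*
$$
\mathbb P(I(0,x)>ax)\le e^{-x},\qquad \mathbb P(Z(0)>ax)\le3e^{-x}+\beta(x).
$$

*Proof.* The first bound holds because there are $b^x$ words of length $x$. For any two laws $Q,Q'$, the maximal inequality for likelihood ratios gives
$$
Q\{y:\ Q'(y_1^k)>e^xQ(y_1^k)\text{ for some }k\}\le e^{-x}.
$$
We apply it three times.

- Take $(Q,Q')=(\pi_0,P)$. Except with probability $e^{-x}$, we get $I(0,k)\le J(0,k)+x$ for all $k$.
- Take $Q=P$, and let $Q'$ be the law of $x$ uniform letters followed by an independent $P$-string. Except with probability $e^{-x}$, we get $J(0,k)\le J(x,k)+(a-1)x$ for all $k\ge x$.
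- Take $Q=P$, and let $Q'$ be the conditional law of $X_{x+1}^\infty$ given $\mathcal F_0$. Except with probability $e^{-x}+\beta(x)$, we get $J(x,k)\le I(0,k)+x$ for all $k\ge x$.

For $k<x$ use $J(0,k)\le J(0,x)$. ∎

Thus $Z(0)<\infty$ almost surely. Likelihood ratios tend to infinity on the singular part of a measure, so $\pi_0\in\mathcal P$ almost surely. (This property of weak Bernoulli processes is known; see [15], [3].) Moreover
$$
J(0,k)-I(0,k)\to\iota:=\log\frac{d\pi_0}{dP}(X_1^\infty)\in\mathbb R\qquad\text{almost surely}. \tag{5}
$$

### 3.2 A renewal theorem

Renewal theory has been applied to digital trees over memoryless sources by Janson [12], among others, and it was developed for weak Bernoulli increments by Berbee [3]. Our increments depend on the whole past. We prove what we need by the form of Hopf's argument due to Babillot [2] and Coudène [6].

Write $I_k:=I(0,k)$ for $k\ge0$ and $I_k:=-I(k,0)$ for $k<0$. On $\Omega\times\mathbb R$ define $\tau(\omega,s):=(T\omega,s-I_1(\omega))$, so that $\tau^k(\omega,s)=(T^k\omega,s-I_k)$. An integral over a coset of $\Gamma$ refers to Lebesgue measure if $\Gamma=\mathbb R$, and to $\theta$ times counting measure if $\Gamma=\theta\mathbb Z$.

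**Proposition 3.2.** *There are a group $\Gamma$, equal to $\mathbb R$ or to $\theta\mathbb Z$ with $\theta>0$, and measurable $\mathbb R/\Gamma$-valued functions $\psi,\psi_+$, with $\psi$ being $\mathcal F_0$-measurable, such that*
$$
I_1\equiv\psi\circ T-\psi,\qquad \psi-\iota\equiv\psi_+(X_1^\infty)\pmod\Gamma \tag{6}
$$
*and the following holds. Let $H\in L^1(\mathbb P\otimes ds)$, and suppose that $F:=\sum_{k\in\mathbb Z}H\circ\tau^k$ is bounded and is Lipschitz in $s$ uniformly in $\omega$. Then*
$$
\bar F(x):=\frac1h\,\mathbb E\int_{x-\psi+\Gamma}H(\omega,s)\,ds
$$
*has a bounded Lipschitz version. For this version, every integrable $\rho(\omega)$ and every measurable $\alpha(\omega)$,*
$$
\mathbb E\Bigl[\rho\,\bigl(F(\omega,x+\alpha)-\bar F(x+\alpha+\psi)\bigr)\Bigr]\to0\qquad(x\to+\infty).
$$

By (6), $\Gamma=\mathbb R$ for a non-arithmetic source. This is the only way in which that hypothesis is used.

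*Proof.* The map $\tau$ preserves $\mathbb P\otimes ds$. Since $I_k/k\to h$ as $k\to\pm\infty$, the set $\{0\le s<I_1(\omega)\}$ is a fundamental domain of mass $h$. Let $\mathcal H$ be the Hilbert space of real $\tau$-invariant functions that are square integrable on this domain, with the measure normalized to mass one. The translations $U_xF(\omega,s):=F(\omega,s+x)$ are unitary on $\mathcal H$. If uniformly bounded functions converge weakly in $\mathcal H$, then they converge against every element of $L^1(\mathbb P\otimes ds)$, as one sees by summing that element over the orbits of $\tau$.

Let $\mathcal H_-$ consist of the elements of $\mathcal H$ that are functions of $(X_{-\infty}^0,s)$. Let $\mathcal H_+$ consist of those that are functions of $(X_1^\infty,s+\iota)$. Both subspaces are closed and invariant under all $U_x$.

*Step 1: weak limit points of $U_xF$ as $x\to\pm\infty$ lie in $\mathcal H_\pm$.* It suffices to consider
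$$
F(\omega,s)=\sum_kg(T^k\omega)\,\chi(s-I_k,\,I_{k+1}-s),
$$
where $g$ depends only on $X_{-L}^L$ for some $L$, and $\chi$ is continuous with compact support in $(0,\infty)^2$. Indeed, these functions span a dense subspace. At most one term of the sum is non-zero.

Let $F_-$ be the sum restricted to $k<-L$, which is a function of $(X_{-\infty}^0,s)$. Then $F(\omega,s+x)-F_-(\omega,s+x)\to0$ boundedly as $x\to-\infty$.

Let $F_+(X_1^\infty,s)$ be the sum restricted to $k>L$, with every $I_k$ replaced by $J(0,k)$. By (5), $F(\omega,s+x)-F_+(X_1^\infty,s+\iota+x)\to0$ boundedly as $x\to+\infty$. Measurability with respect to a fixed $\sigma$-field is preserved under weak limits, so the claim follows.

*Step 2: if $F\perp\mathcal H_0:=\mathcal H_+\cap\mathcal H_-$, then $U_xF\to0$ weakly as $x\to+\infty$.* For $F\perp\mathcal H_+$ this follows from Step 1. For $F\perp\mathcal H_-$, Step 1 gives
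$$
\langle U_xF,U_yF\rangle=\langle F,U_{y-x}F\rangle\to0
$$
for every $y$. This is enough, since $U_xF$ lies in the span of the $U_yF$. Finally, $\mathcal H_+^\perp+\mathcal H_-^\perp$ is dense in $\mathcal H_0^\perp$.

*Step 3: the space $\mathcal H_0$.* Let $\Psi=(\Psi_1,\Psi_2,\dots)$ be a dense sequence in $\mathcal H_0$. Regard $\Psi(\omega,\cdot)$ as a point of the Polish space $L^2_{\rm loc}(\mathbb R)^{\mathbb N}$, on which translations act continuously. This point is a function of the past. It is also a translate of a function of the future.

The joint law of past and future is absolutely continuous with respect to the product of their laws. So these two functions are translates of each other on a set of positive *product* measure. By Fubini's theorem there is a fixed $\Psi^*$ of which $\Psi(\omega,\cdot)$ is a translate with positive probability. This event is $T$-invariant, so it has probability one.

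Let $\Gamma$ be the closed group of periods of $\Psi^*$, and write $\Psi(\omega,s)=\Psi^*(s+\psi(\omega))$. This determines $\psi$ measurably modulo $\Gamma$. Membership in $\mathcal H_-$ shows that $\psi$ is $\mathcal F_0$-measurable. Invariance under $\tau$ and membership in $\mathcal H_+$ give (6). If $\Gamma=\{0\}$, the variables $I_k=\psi\circ T^k-\psi$ would be tight, which contradicts $h>0$.

Conversely, by (6), every square integrable function of the phase $s+\psi$ modulo $\Gamma$ lies in $\mathcal H_0$. So $\mathcal H_0$ consists exactly of these functions.

*Step 4: conclusion.* The projection on $\mathcal H_0$ is the conditional expectation given the phase, and the phase is uniform by translation invariance. For bounded $\Gamma$-periodic $g$,
$$
\langle F,g(s+\psi)\rangle=\frac1h\,\mathbb E\int_{\mathbb R}H(\omega,s)\,g(s+\psi)\,ds .
$$
Hence the projection of $F$ is $\bar F(s+\psi)$. The projection commutes with $U_x$ and contracts the supremum norm, so $\bar F$ has a bounded Lipschitz version. Now apply Step 2 to $F-\bar F(s+\psi)$, test against $\rho\,\delta^{-1}\mathbf 1\{\alpha\le s\le\alpha+\delta\}$, and let $\delta\to0$ using the Lipschitz bounds. ∎

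### 3.3 The limit measures

A *test function* is a bounded Lipschitz function $\varphi$ on $\mathcal P\times\mathbb R$. For $x\in\mathbb R$ and non-negative $z\in L^1(P)$, define measures on $\mathcal P\times\mathbb R$ by
$$
\Lambda_x(\varphi):=\frac1h\,\mathbb E\int_{x-\psi+\Gamma}\varphi(\pi_0,s)\,e^{-s}\,\mathbf 1\{S\le e^s\}\,ds,\qquad
\mathcal L(z):=\int z(y)\,\Lambda_{\log z(y)+\psi_+(y)}\,P(dy).
$$
Let $\mathcal G(z):=\int\pi\,\mathcal L(z)(d\pi,ds)\in L^1(P)$. When $\Gamma=\mathbb R$, the measure $\Lambda_x$ does not depend on $x$, its first marginal is $\nu$, and $\mathcal L(z)=\|z\|\Lambda_0$.

Put $S_k:=\sum_{j\le k}\xi_je^{I_j}$, so that $S_0=S$. For $t>0$ the numbers
$$
\lambda_k(t):=\frac{\min(S_k,t)-\min(S_{k-1},t)}t\qquad(k\in\mathbb Z)
$$
form a probability vector: it is the law of the interval $(S_{k-1},S_k]$ containing a uniform point of $[0,t]$. In particular $\sum_k|\lambda_k(t)-\lambda_k(t')|\le2|\log(t/t')|$. Integrating over $\xi_k$ gives
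$$
\mathbb E(\lambda_k(t)\mid\omega)=t^{-1}e^{I_k}\,\mathbb P(S_k\le t\mid\omega). \tag{7}
$$
Therefore, for $H(\omega,s):=\varphi(\pi_0,s)e^{-s}\mathbb P(S\le e^s\mid\omega)$,
$$
F(\omega,s)=\sum_kH\circ\tau^k=\sum_k\varphi(\pi_k,s-I_k)\,\mathbb E(\lambda_k(e^s)\mid\omega). \tag{8}
$$
This function is bounded and Lipschitz in $s$.

For $\varphi=1$ we have $F=1$. Integrating over the fundamental domain shows that $H$ is integrable and that $\mathbb E(1/S)=h$. For general $\varphi$, the map $x\mapsto\Lambda_x(\varphi)$ is continuous by dominated convergence, so it is the Lipschitz version of $\bar F$. In particular every $\Lambda_x$ is a probability measure.

**Lemma 3.3.**

1. *The first marginal of $\Lambda_x$ lies between $c\nu$ and $C\nu$, and $\int|s|\,d\Lambda_x\le C$.*
2. *We have $|\mathcal L(z)(\varphi)-\mathcal L(z')(\varphi)|\le C_\varphi\|z-z'\|$, and $\mathcal L(e^\gamma z)=e^\gamma\mathcal L(z)$ for $\gamma\in\Gamma$.*
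3. *Let $u$ range over the words of a fixed length $D$ with $P(u)>0$, let $m_u\ge0$, and let $z$ equal $m_u/P(u)$ on the strings beginning with $u$. Then $\sum_u\mathcal L(m_uP(\cdot|u))=\mathcal L(z)$.*
4. *The map $\mathcal G$ has at most one fixed point of any given mass.*

*Proof.* (1) The integral of $e^{-s}\mathbf 1\{s\ge\log S\}$ over a coset lies between $c/S$ and $C/S$. With an extra factor $|s|$ it is at most $C(1+|\log S|)/S$. The latter is integrable, because
$$
\mathbb P(S\le t)\le\mathbb P\bigl(\xi_0\le t,\ \xi_{-1}\le te^{I(-1,0)}\bigr)\le bt^2 .
$$

(2) The function $t\mapsto t\Lambda_{\log t+x}(\varphi)$ is Lipschitz uniformly in $x$, and $\Lambda_x$ is $\Gamma$-periodic.

(3) Let $\rho_u$ be the density of $P(\cdot|u)$. If $X_1^\infty=uy$, then (5) gives $\iota\circ T^D-\iota=I_D+\log(P(u)\rho_u(y))$. By (6),
$$
\psi_+(uy)\equiv\psi_+(y)+\log(P(u)\rho_u(y)).
$$
Substitute this in the definition of $\mathcal L(z)$.

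(4) We have $\mathcal G(z)=\int B(z(y),\psi_+(y))\,P(dy)$, where
$$
B(t,x):=\frac1h\,\mathbb E\Bigl[\pi_0\int_{x-\psi+\Gamma}e^{-s}\,\mathbb P(S\le te^s\mid\omega)\,ds\Bigr]
$$
has mass $t$. If $t>t'\ge0$, then $\mathbb P(t'e^s<S\le te^s\mid\omega)>0$ for all large $s$. Since $\mathbb E\pi_0=P$, the difference $B(t,x)-B(t',x)$ has a strictly positive density.

So if $z\ne z'$ have equal mass, then $\mathcal G(z)-\mathcal G(z')$ is the difference of two strictly positive functions, each of mass $\|z-z'\|/2$. Hence $\|\mathcal G(z)-\mathcal G(z')\|<\|z-z'\|$. ∎

### 3.4 Poissonization and a law of large numbers

In a DST each string in turn occupies its shortest unoccupied prefix. The first string occupies the empty word. We use the following stability property.

**(S)** *Replacing one of the strings replaces at most one node of the tree.*

Indeed, suppose that one tree consists of another tree and one extra node. This remains true after the same string is inserted in both. So deleting any one string from the input removes exactly one node, and (S) follows.

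**Proposition 3.4.** *Let $\mathcal T_l$ be the DST of the first $l$ terms of a sequence of independent strings with law $Q\in\mathcal P$. For every test function $\varphi$ and every $\delta>0$,*
$$
\mathbb E\sup_{l\ge1}\Bigl(\Bigl|\sum_{v\in\mathcal T_l}\varphi\bigl(Q(\cdot|v),\log(lQ(v))\bigr)-\mathcal L(lQ)(\varphi)\Bigr|-\delta l\Bigr)^+<\infty .
$$

*Proof.* By (S) and the bounded differences inequality, the sum deviates from its mean by more than $\delta l/2$ with probability exponentially small in $l$. So it suffices to show that the mean is $\mathcal L(lQ)(\varphi)+o(l)$.

Let the strings arrive at the epochs of a Poisson process of rate one, and consider the tree at time $t=l$. This changes the mean by $O(\sqrt l)$. As in Aldous and Shields [1], the prefixes of a fixed string $y$ are occupied at times distributed as
$$
S'_k=\sum_{0\le j\le k}\frac{\xi_j}{Q(y_1^j)} .
$$
Form $\lambda_k'(t)$ from these times as above, with $S'_k=0$ for $k<0$. By the computation giving (7), the Poissonized mean equals
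$$
t\,\mathbb E\Bigl[\rho(X_1^\infty)\sum_{k\ge0}\varphi\bigl(Q(\cdot|X_1^k),\log(tQ(X_1^k))\bigr)\,\lambda_k'(t)\Bigr],\qquad\rho:=\frac{dQ}{dP}. \tag{9}
$$

We work on the event $\rho(X_1^\infty)>0$ and put $\alpha:=\log\rho(X_1^\infty)-\iota$. By (5),
$$
\log Q(X_1^k)=\alpha-I_k+o(1).
$$
The Blackwell–Dubins theorem [4] states that if $Q'\ll P$, then $\|Q'(\cdot|y_1^k)-P(\cdot|y_1^k)\|\to0$ for $Q'$-almost all $y$. Applied to $Q$ and to $\pi_0$, it gives $\|Q(\cdot|X_1^k)-\pi_k\|\to0$.

The increments of $S'_k$ are asymptotic to those of $e^{-\alpha}S_k$. So for each $\epsilon>0$, all large $k$ and all $t$,
$$
\lambda'_k(t)\ge\frac{1-\epsilon}{1+\epsilon}\,\lambda_k\Bigl(\frac{te^\alpha}{1+\epsilon}\Bigr).
$$
Both $\lambda'$ and $\lambda$ are probability vectors whose mass moves to $k=+\infty$ as $t\to\infty$. It follows that $\sum_k|\lambda_k'(t)-\lambda_k(te^\alpha)|\to0$.

By dominated convergence, (9) is $t\,\mathbb E[\rho F(\omega,\log t+\alpha)]+o(t)$, with $F$ as in (8). By Proposition 3.2 and (6), this is $\mathcal L(tQ)(\varphi)+o(t)$. ∎

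## 4 Digital search trees. II. The Lempel–Ziv dictionary

In this section $n\to\infty$ along a sequence on which $\log N$ converges modulo $\Gamma$, to $x$ say. This is no restriction if $\Gamma=\mathbb R$. If $\Gamma=\theta\mathbb Z$, every $x$ arises in this way.

**Proposition 4.1.** *There is a unique $\mu\in\mathcal P$ with $\mathcal G(e^x\mu)=e^x\mu$. Let $\nu_x$ and $\mathsf B_x$ be the two marginals of $e^{-x}\mathcal L(e^x\mu)$. Let $\mathsf A_x$ be the law of $\log\frac{d\pi}{d\mu}(y)$, where $\pi$ is drawn from $\nu_x$ and then $y$ from $\pi$. Then, weakly and in probability,*
$$
\Xi_n:=\frac1m\sum_{j\le m}\delta_{\pi_{t_j}}\to\nu_x .
$$
*Moreover, one can write $r_j=r_j'+r_j''$ so that the empirical laws of $(r'_j)_{j\le m}$ and $(r''_j)_{j\le m}$ converge in the same sense to $\mathsf A_x$ and $\mathsf B_x$.*

*Proof.* We will use the elementary inequality
$$
p\min(1,|\log(p/q)|)\le2|p-q|\qquad(p,q\ge0). \tag{10}
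$$

*Step 1: a random cut.* Let $d:=\lfloor\log n/(6\log b)\rfloor$. Let $D$ be uniform on $\{d,\dots,2d-1\}$ and independent of the source, so that $b^D\le n^{1/3}$. Call a phrase *long* if $|w_j|\ge D$. All but at most $b^D$ phrases are long.

For a long phrase write $w_j=u_jv_j$ with $|u_j|=D$, and put $s_j:=t_{j-1}+D$. Let $m_u$ be the number of long phrases with $j\le m$ and $u_j=u$. Define $r_j'':=\log(m_{u_j}\pi_{s_j}(v_j))$ for long phrases, $r_j'':=0$ for the others, and $r_j':=r_j-r_j''$.

For a fixed $\ell$, let
$$
\eta_s:=\sup_{k\ge\ell}\bigl\|\pi_s-P(\cdot|X_{s-k+1}^s)\bigr\| .
$$
Since $P(\cdot|X_{-k+1}^0)=\mathbb E(\pi_0\mid X_{-k+1}^0)$, martingale convergence in the Banach space $L^1(P)$ gives $\mathbb E\eta_0\to0$ as $\ell\to\infty$. Distinct pairs $(j,D)$ with $|w_j|\ge D$ give distinct positions $s_j$. Averaging over $D$ therefore yields
$$
\mathbb E\sum_{j\le m,\ \text{long}}\eta_{s_j}\le\frac{n+2d}d\,\mathbb E\eta_0\le CN\,\mathbb E\eta_0 . \tag{11}
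$$

*Step 2: independent strings below the cut.* Let $Y_j$ be $w_j$ followed by an auxiliary continuation drawn from $\pi_{t_j}$ with fresh randomness. Let $u_j$ denote its first $D$ letters, whether or not the phrase is long. By the *history* before phrase $j$ we mean $D$, the text up to $t_{j-1}$, and all auxiliary variables of the earlier phrases.

Given the history, $Y_j$ has law $\pi_{t_{j-1}}$, and it is known whether $j\le m$. Given also $u_j$, it is known whether the phrase is long. If it is long, the part of $Y_j$ after $u_j$, which we call its *tail*, has law $\pi_{s_j}$. The subtree of the dictionary rooted at $u$ is the DST of the $m_u$ tails with $u_j=u$.

For a word $u$ with $P(u)>0$, let $Q_u:=P(\cdot\,|\,\text{the last }\ell\text{ letters of }u)$. At each long phrase, use a maximal coupling to produce a string that has conditional law $Q_{u_j}$ and differs from the tail with conditional probability at most $\eta_{s_j}$. For each $u$, the strings produced at the successive visits to $u$ are independent with law $Q_u$, because each has this law given everything that precedes it. We complete them to an infinite independent sequence.

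Let $z$ equal $m_u/P(u)$ on the strings beginning with $u$. We claim that, for every test function,
$$
\mathbb E\Bigl|\sum_{j\le m}\varphi(\pi_{t_j},r_j'')-\mathcal L(z)(\varphi)\Bigr|=o(N). \tag{12}
$$
To see this, discard the phrases that are not long and make four replacements.

- Replace $\pi_{t_j}=\pi_{s_j}(\cdot|v_j)$ by $Q_{u_j}(\cdot|v_j)$, and $\pi_{s_j}(v_j)$ by $Q_{u_j}(v_j)$, dropping the terms with $Q_{u_j}(v_j)=0$. Over a prefix-free set of words $v$ we have $\sum_v\pi(v)\|\pi(\cdot|v)-Q(\cdot|v)\|\le2\|\pi-Q\|$. Together with (10), this bounds the conditional mean error for phrase $j$ by $C\eta_{s_j}$.
- Replace each subtree by the DST of the corresponding independent strings. By (S), the mean error is at most $C\,\mathbb E\sum\eta_{s_j}$.
- Replace the sum over that DST by $\mathcal L(m_uQ_u)(\varphi)$. There are at most $b^\ell$ different laws $Q_u$. By Proposition 3.4, the total mean error is at most $\delta\,\mathbb Em+C_{\delta,\ell}\,n^{1/3}$.
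- Replace $Q_u$ by $P(\cdot|u)$. Since $\|Q_{u_j}-P(\cdot|u_j)\|\le2\eta_{s_j}$, Lemma 3.3(2) bounds the error by $C\sum\eta_{s_j}$.

By Lemma 3.3(3), we have arrived at $\mathcal L(z)(\varphi)$. Use (11), and let first $n\to\infty$, then $\delta\to0$ and $\ell\to\infty$. This proves (12).

*Step 3: the law at the boundaries.* Let $\mathcal K\subset\mathcal P$ be compact and let $\epsilon>0$. Apply (12) to $\varphi=\min(1,\operatorname{dist}(\pi,\mathcal K)/\epsilon)$. By Lemma 3.3(1),
$$
\limsup_n\mathbb E\,\Xi_n(\varphi)\le C\nu(\mathcal P\setminus\mathcal K).
$$
Since $\mathcal P$ is complete and separable, the random measures $\Xi_n$ are tight. So are their barycentres $\sigma_n\in\mathcal P$.

For each $u$, the sum $\sum_{j\le m}\bigl(\mathbf 1\{u_j=u\}-\pi_{t_{j-1}}(u)\bigr)$ is a stopped martingale. The variances of these sums add up to at most $CN$. By the Cauchy–Schwarz inequality,
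$$
\mathbb E\sum_u|m_u-m\sigma_n(u)|=O\bigl((n^{1/3}N)^{1/2}\bigr)=o(N).
$$
Conditional expectation given the first $D$ letters converges to the identity uniformly on compact subsets of $L^1(P)$. Hence $\|z/N-\sigma_n\|\to0$ in probability. Now (1), (12) and Lemma 3.3(2) give
$$
\frac1m\sum_{j\le m}\varphi(\pi_{t_j},r_j'')-e^{-x}\mathcal L(e^x\sigma_n)(\varphi)\to0\qquad\text{in probability}. \tag{13}
$$

Let $\Xi$ be a limit in law of $\Xi_n$ along a subsequence, and let $\sigma$ be its barycentre. Apply (13) to a countable determining family of functions of $\pi$. We find that $\Xi$ is almost surely the first marginal of $e^{-x}\mathcal L(e^x\sigma)$. Taking barycentres gives $\mathcal G(e^x\sigma)=e^x\sigma$.

Thus $\mu$ exists, and it is unique by Lemma 3.3(4). It follows that $\sigma_n\to\mu$ in probability. By (13), we obtain the assertions about $\Xi_n$ and $r_j''$.

*Step 4: the cost of forgetting the past.* The law $\mu$ is the barycentre of $\nu_x\ge c\nu$, so it is equivalent to $P$. For a long phrase,
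$$
r_j'=\log\frac{\pi_{t_{j-1}}(u_j)}{\mu(u_j)}+\log\frac{N\mu(u_j)}{m_{u_j}} .
$$
Since $\sum_u|m_u/N-\mu(u)|\to0$ in probability, (10) shows that the second term does not affect the limit of the empirical law.

For a bounded Lipschitz function $\chi$ on $\mathbb R$, put
$$
g_D(\pi):=\sum_{|u|=D}\pi(u)\,\chi\Bigl(\log\frac{\pi(u)}{\mu(u)}\Bigr).
$$
Given the history, $u_j$ is distributed according to $\pi_{t_{j-1}}$. A martingale variance bound therefore gives $m^{-1}\sum_{j\le m}\chi(r_j')-\Xi_n(g_D)\to0$ in probability.

The functions $g_D$ are bounded and Lipschitz uniformly in $D$. They converge pointwise to $\int\chi(\log\frac{d\pi}{d\mu})\,d\pi$. Hence $\Xi_n(g_D)\to\mathsf A_x(\chi)$ in probability. ∎

## 5 Uniform integrability of the costs

The lower tail is easy for every source. Given the past, $w_j$ is one of at most $bj$ words. So by (1),
$$
\mathbb E\,\#\{j\le m:r_j<-x\}\le CNe^{-x}. \tag{14}
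$$

In the rest of this section we assume $\sum_k\beta(k)<\infty$. We write $p(x)$ for a non-increasing summable function on the positive integers, which may change from line to line but does not depend on $n$. If $p$ is such a function, then so is $x\mapsto\sum_{i\ge0}p(2^ix)$.

### 5.1 Stretches with little information

**Lemma 5.1.** *There is $\varepsilon\in(0,1)$ such that $W(s):=\max\{k\ge0:I(s,s+k)\le\varepsilon k\}$ satisfies $\mathbb P(W(0)>x)\le p(x)$.*

*Proof.* Let $\mathcal W$ be an $\mathcal F_0$-measurable set of at most $e^\lambda$ words of length $k\ge2\ell g$. In $X_1^k$ choose $\ell$ blocks of length $g$, each preceded by a gap of length $g$. Making the past and these blocks independent changes probabilities by at most $\ell\beta(g)$. Hence
$$
\mathbb P(X_1^k\in\mathcal W)\le\ell\beta(g)+\mathbb P(J_1+\dots+J_\ell\le2\lambda)+e^{-\lambda},
$$
where the $J_i$ are independent copies of $J(0,g)$. This bound applies both to $\{J(0,k)\le\lambda\}$ and to $\{I(0,k)\le\lambda\}$.

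First take $\ell=\lfloor k^{1/4}\rfloor$, $g=\lfloor k/(2\ell)\rfloor$ and $\lambda=hk/32$. By the Shannon–McMillan theorem, $\mathbb P(J_i\ge hg/2)\to1$. So, except with probability $e^{-c\ell}$, at least half of the $J_i$ are this large, and then their sum exceeds $2\lambda$. Since $\beta(g)=O(1/g)$, we get
$$
\mathbb P(J(0,k)\le hk/32)=O(k^{-1/2}).
$$

Next take $\ell=3$, $g=\lfloor k/6\rfloor$ and $\lambda=hg/64$. The last estimate gives
$$
\mathbb P(I(0,k)\le hg/64)\le3\beta(g)+O(g^{-3/2}).
$$
Thus $\mathbb P(I(0,k)\le2\varepsilon k)\le p(k)$ for a small $\varepsilon$. Finally, if $W(0)>x$, then $I(0,2^ix)\le2\varepsilon\,2^ix$ for some $i\ge0$. ∎

**Lemma 5.2.** *For every $t>0$, at most $Ct$ words $w$ satisfy $P(w)\ge1/t$.*

*Proof.* Fix $y\ge0$, and call $s\le s'$ *partners* if $J(s,s')\in[y,y+1]$. The number of words with $-\log P(w)\in[y,y+1]$ is at most $e^{y+1}$ times the mean number of partners $s'\ge0$ of $0$. It suffices to bound this mean uniformly in $y$.

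Put $V(s):=1+Z(s)+W(s)$, which is integrable by Lemmas 3.1 and 5.1.

Fix $s$, and consider its partners $s'\ge s$ with $V(s')\le V(s)$. The information between any two of them is at most $1+2Z(s)\le2V(s)$. Apply the definition of $W$ at the first of them. It shows that there are at most $1+2V(s)/\varepsilon$ such partners.

Now fix $s'$, and consider its partners $s\le s'$ with $V(s)<V(s')$. The information between any two of them is at most $2V(s')$. In the same way, there are at most $1+2V(s')/\varepsilon$ of them.

By stationarity, the mean number of pairs of the second kind with $s=0$ equals the mean number with $s'=0$. So the required mean is at most $2+4\,\mathbb EV(0)/\varepsilon$. ∎

### 5.2 Exceptional positions

The next lemma says that a prescribed amount of information, counted from a fixed position, seldom leads to a position where the past is valuable.

**Lemma 5.3.** *For every integer $x\ge1$ and every $\mathcal F_0$-measurable real variable $y$,*
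$$
\mathbb P\bigl(\exists\,t\ge0:\ |I(0,t)-y|\le14ax,\ G(t)>6ax\bigr)\le p(x),
$$
*where $p$ does not depend on $y$.*

*Proof.* We first remove the dependence on the past. By Lemma 3.1 we may assume that $Z(0)$, $I(0,x)$ and $Z(x)$ are all at most $ax$. By (4), any $t$ as in the statement then exceeds $x$. The quantity
$$
G_x(t):=\sup_{u\ge t}\bigl(J(x,t)+J(t,u)-J(x,u)\bigr)
$$
differs from $G(t)$ by at most $2Z(x)$. So there is $t\ge x$ with $|J(x,t)-y|\le16ax$ and $G_x(t)>4ax$.

For given $y$, this is an event about $X_{x+1}^\infty$ alone. At the price of an error $\beta(x)$, we may therefore take $y$ to be a constant. Shift this event back by $x$ and use Lemma 3.1 once more. It remains to bound, uniformly in the constant $y$, the probability that $0$ hits some position. Here $s$ is said to *hit* $t\ge s$ if
$$
|I(s,t)-y|\le17ax\quad\text{and}\quad G(t)>2ax .
$$

Call $s$ *regular* if $W(s)\le x$. By Lemma 5.1 we may assume that $0$ is regular. Let $K$ be the number of regular $s\in\mathbb Z$ that hit a point of $[0,x)$. Cut $\mathbb Z$ into blocks of length $x$. By stationarity,
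$$
x\,\mathbb P(0\text{ is regular and hits some position})\le\mathbb EK .
$$
We bound $K$ in three cases.

- If $Z(0)\le ax$ and $I(0,x)\le ax$, then $K=0$ by (4).
- If $I(0,x)\le ax$, the information between any two positions counted by $K$ is at most $35ax$. The first of them is regular, so $K\le Cx$.
- In general, the same argument applied to each point of $[0,x)$ gives $K\le Cx^2$.

Thus $\mathbb EK/x\le C\,\mathbb P(Z(0)>ax)+Cxe^{-x}\le p(x)$. ∎

### 5.3 A recursive inequality

**Proposition 5.4.** *If $\sum_k\beta(k)<\infty$, then*
$$
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1N\,\mathbb E\sum_{j\le m}(|r_j|-K)^+=0 .
$$

*Proof.* Let $U(y):=N^{-1}\mathbb E\,\#\{j\le m:r_j>y\}$. By the definition of $G$,
$$
r_{j+1}\le\log(NP(w_{j+1}))+G(t_j).
$$
Let $d$ be as in Section 4. If $1\le j<m$ and $r_{j+1}>7ax$, then one of the following holds.

- *$NP(w_{j+1})>e^{ax}$.* The phrases are distinct, so by Lemma 5.2 this happens at most $CNe^{-ax}$ times.
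- *$|r_j|>14ax$.* By (14), this happens at most $NU(14ax)+CNe^{-x}$ times on average.
- *$|w_j|<d$.* This happens at most $n^{1/6}$ times.
- *$G(t_j)>6ax$, $|r_j|\le14ax$ and $|w_j|\ge d$.*

Consider the last case. For $s\ge0$ put $y_s:=\log N-I(t,s)$, where $t$ is the last phrase boundary not exceeding $s$. This variable is $\mathcal F_s$-measurable. For $t_{j-1}\le s<t_j$ we have $I(s,t_j)-y_s=-r_j$.

So each phrase of the last kind supplies at least $d$ positions $s\in[0,n)$ at which the event of Lemma 5.3, shifted to $s$, occurs. The mean number of such phrases is at most $np(x)/d\le CNp(x)$.

Altogether,
$$
U(7ax)\le U(14ax)+p(x)+O(n^{-1/2}).
$$
Since $U(y)=0$ for $y\ge\log N$, iteration gives
$$
U(7ax)\le\sum_{i\ge0}p(2^ix)+O(n^{-1/2}\log n).
$$
The first term is summable in $x$, and only the values $x\le\log N$ matter. Together with (14), this proves the proposition. ∎

## 6 The redundancy

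By Stirling's formula,
$$
R_n=\sum_{j\le m}r_j+m(\log b-1)+m\log\frac mN+I(n,t_m)+O(\log n+Z(0)).
$$
By (1), the third term is $o(N)$ in $L^1$. Also $0\le I(n,t_m)\le\log N-\min_{j\le m}r_j$, which has mean $O(\log n)$ by (14). Hence
$$
\frac{R_n}N=\frac1N\sum_{j\le m}r_j+\log b-1+o(1) \tag{15}
$$
in probability. If $\sum_k\beta(k)<\infty$, then $\mathbb EZ(0)<\infty$ and (15) holds in $L^1$.

The law $\mathsf B_x$ has a finite mean by Lemma 3.3(1). The law $\mathsf A_x$ has an exponentially decaying lower tail, and its mean is $\mathcal I(\nu_x)$. Since $\nu_x\ge c\nu$, formula (2) gives $\mathcal I(\nu_x)\ge c\,\mathcal I(\nu)$.

### 6.1 Proof of Theorem 2.2

Part 1 is Proposition 4.1 with $\Gamma=\mathbb R$.

For part 2 we may assume that $\log N\to x$ modulo $\Gamma$. For every $K$,
$$
r_j^+\ge\min((r_j')^+,K)-\min((r_j'')^-,K).
$$
The law $\mathsf A_x$ has infinite mean and $\mathsf B_x$ is integrable. So Proposition 4.1 gives $N^{-1}\sum_{j\le m}r_j^+\to\infty$ in probability. By (14), $N^{-1}\sum_{j\le m}r_j^-$ is bounded in $L^1$. Now apply (15). ∎

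### 6.2 Proof of Theorem 2.1

Suppose first that $\log N\to x$ modulo $\Gamma$. The law $\mathsf A_x$ is integrable, since otherwise the preceding argument would contradict Proposition 5.4.

Let $\chi_K(s):=\max(-K,\min(s,K))$. We have $\chi_{2K}(r_j)=\chi_K(r_j')+\chi_K(r_j'')$ unless $|r_j'|>K$ or $|r_j''|>K$, and the difference is always at most $4K$. By Proposition 4.1, the mean proportion of exceptions has upper limit at most
$$
\mathsf A_x(|s|\ge K)+\mathsf B_x(|s|\ge K)=o(1/K).
$$
Let $n\to\infty$ and then $K\to\infty$. By Propositions 4.1 and 5.4 and by (15), $R_n/N$ converges in $L^1$ to
$$
\Phi(x):=\log b-1+\mathcal I(\nu_x)+\int s\,\mathsf B_x(ds). \tag{16}
$$

The function $\Phi$ is $\Gamma$-periodic. To see that it is continuous, let $x_i\to x$. Choose $n_i\to\infty$ such that, for $n=n_i$, $\log N$ is within $1/i$ of $x_i$ modulo $\Gamma$ and $|\mathbb ER_n/N-\Phi(x_i)|\le1/i$. The convergence just proved, applied along $(n_i)$, gives $\Phi(x_i)\to\Phi(x)$. Compactness of $\mathbb R/\Gamma$ now yields the first assertion along all $n$.

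If $\Gamma=\mathbb R$, then $\nu_x=\nu$ and
$$
\int s\,\mathsf B_x(ds)=\frac1h\,\mathbb E\int_{\log S}^\infty se^{-s}\,ds=1+\frac1h\,\mathbb E\frac{\log S}S .
$$
This proves (3).

By Stirling's formula and (1), $R_n=m(\log(bN)-1)-J(0,n)+o(N)$ in $L^1$. Moreover $\mathbb EJ(0,n)=hn+O(1)$ and $\mathbb Em\sim N$. Taking means gives the formula for $\mathbb E(M_n)$.

Finally, given the past, $w_j$ is one of $(b-1)j+1\le(b-1)(j+1)$ words. So the conditional mean of $I(t_{j-1},t_j)$ is at most $\log((b-1)(j+1))$. Summing over $j\le m$ gives
$$
\mathbb ER_n\ge\mathbb E(m)\log\frac b{b-1}-O(\log n),
$$
and the lower bound on $\Phi$ follows. ∎

### 6.3 Proof of Theorem 2.3

We may replace $\delta_k$ by $\min(\delta_k,1/k)$, since the series still diverges by the condensation test. Let $\ell$ range over $2,4,8,\dots$, and put $q_\ell:=(\delta_\ell-\delta_{2\ell})/4$. Then
$$
\sum_{\ell>k}q_\ell\le\frac{\delta_k}4,\qquad\sum_\ell\ell q_\ell\ge\frac18\sum_\ell\ell\delta_\ell=\infty .
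$$

**The source.** Let $(U_t)$ be independent fair bits. Independently for each site and each $\ell$, place a mark of type $\ell$ with probability $q_\ell/\ell$. Let $L_t$ be the largest $\ell$ such that $(t-\ell,t]$ contains a mark of type $\ell$, and let $L_t=0$ if there is none. Define
$$
X_t:=(U_t,\,U_{t-L_t}).
$$

**Mixing.** Resample all bits and marks at the sites $\le0$. This leaves $X_{k+1}^\infty$ unchanged, unless one of the two configurations has a mark of some type $\ell>k$ in $(-\ell,\ell]$. The resampled future is independent of the original past. Hence $\beta(k)\le4\sum_{\ell>k}q_\ell\le\delta_k$.

**Information.** The bit $U_t$ is independent of $\mathcal F_{t-1}$, so $I(t-1,t)\ge\log2$. Thus $h>0$ and $\mathbb E(S\mid\omega)\le2$. By Jensen's inequality, $\mathbb E(1/S\mid\omega)\ge1/2$. By (2),
$$
\mathcal I(\nu)\ge\frac1{2h}\,\mathbb E\,\mathrm{KL}(\pi_0\|P)=\frac{\mathbb E\,\iota}{2h}.
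$$

Let $C_\ell$ be the event that the second coordinate of $X_t$ equals the first coordinate of $X_{t-\ell}$ for all $1\le t\le\ell/2$. It occurs if $(-\ell/2,0]$ contains a mark of type $\ell$ and, for every $\ell'>\ell$, the interval $(-\ell',\ell']$ contains no mark of type $\ell'$. So $\mathbb P(C_\ell)\ge q_\ell/8$.

When the past and the future are made independent, $C_\ell$ has probability $2^{-\ell/2}$. Therefore
$$
\mathbb P(\iota>\ell/4)\ge\frac{q_\ell}8-e^{\ell/4}2^{-\ell/2}.
$$
Multiplying by $\ell$ and summing gives $\mathbb E\,\iota=\infty$. Hence $\mathcal I(\nu)=\infty$, and Theorem 2.2 applies. ∎

## 7 Conclusions and extensions

Formula (3) separates three losses of the Lempel–Ziv code. The term $\log b$ pays for the last letter of a phrase. The second term comes from the shape of the tree. The term $\mathcal I(\nu)$ pays for forgetting the past at each boundary. It is evaluated under the law that the tree itself selects, which in general differs from the stationary law.

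**Memoryless sources.** Here $\pi_0=P$ and $\mathcal I(\nu)=0$, and we are in the setting of [16]. For fair bits the identity $\mathbb E(1/S)=h$ reads
$$
\int_0^\infty\prod_{j\ge0}(1+s2^{-j})^{-1}\,ds=\log2,
$$
which appears in [8]. The Mellin transform of this product, also given there, yields
$$
\frac1h\,\mathbb E\frac{\log S}S=\Bigl(\sum_{k\ge1}\frac1{2^k-1}-\frac12\Bigr)\log2-\gamma,
$$
where $\gamma$ is Euler's constant. This agrees with the linear term of the mean path-length of symmetric DSTs.

**Markov sources.** Consider an irreducible aperiodic chain with transition probabilities $p_{ij}$. Then $\iota$ depends only on $(X_0,X_1)$. By (6) and the Markov property, $\psi$ is a function of $X_0$. So (3) holds unless the logarithms of the probabilities of all cycles lie in a common lattice.

The functions $L_i(s):=\mathbb E(e^{-sS};X_0=i)$ satisfy
$$
(1+s)L_j(s)=\sum_ip_{ij}L_i(p_{ij}s).
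$$
The limiting proportion of phrases ending in the letter $i$ is $\nu_i=h^{-1}\int_0^\infty L_i(s)\,ds$, and
$$
\mathcal I(\nu)=\sum_{i,j}\nu_ip_{ij}\log\frac{p_{ij}}{\sum_k\nu_kp_{kj}} .
$$

**Open questions.** Theorems 2.1 and 2.3 settle which mixing rates guarantee a redundancy of order $n/\log n$. They do not decide whether $\mathcal I(\nu)<\infty$ suffices for an individual weak Bernoulli source. Also, our comparison with independent strings has an error $o(n/\log n)$, which is too coarse to give the variance or the limit law of $M_n$ under a mixing condition alone.

## References

1. D. Aldous and P. Shields. A diffusion limit for a class of randomly-growing binary trees. *Probab. Theory Related Fields*, 79:509–542, 1988.
2. M. Babillot. On the mixing property for hyperbolic systems. *Israel J. Math.*, 129:61–76, 2002.
3. H. C. P. Berbee. *Random walks with stationary increments and renewal theory*. Mathematical Centre Tracts 112, Amsterdam, 1979.
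4. D. Blackwell and L. Dubins. Merging of opinions with increasing information. *Ann. Math. Statist.*, 33:882–886, 1962.
5. R. Bowen. *Equilibrium states and the ergodic theory of Anosov diffeomorphisms*. Lecture Notes in Math. 470, Springer, 1975.
6. Y. Coudène. On invariant distributions and mixing. *Ergodic Theory Dynam. Systems*, 27:109–112, 2007.
7. K. Hun and B. Vallée. Typical depth of a digital search tree built on a general source. In *Proc. ANALCO*, SIAM, 2014.
8. H.-K. Hwang, M. Fuchs and V. Zacharovas. Asymptotic variance of random symmetric digital search trees. *Discrete Math. Theor. Comput. Sci.*, 12(2), 2010. arXiv:1001.0095.
9. P. Jacquet and W. Szpankowski. Asymptotic behavior of the Lempel–Ziv parsing scheme and digital search trees. *Theoret. Comput. Sci.*, 144:161–197, 1995.
10. P. Jacquet and W. Szpankowski. Analysis of Lempel–Ziv'78 for Markov sources. In *AofA 2020*, LIPIcs 159, 15:1–15:19, 2020.
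11. P. Jacquet, W. Szpankowski and J. Tang. Average profile of the Lempel–Ziv parsing scheme for a Markovian source. *Algorithmica*, 31:318–360, 2001.
12. S. Janson. Renewal theory in the analysis of tries and strings. *Theoret. Comput. Sci.*, 416:33–54, 2012.
13. J. C. Kieffer and E.-H. Yang. A simple technique for bounding the pointwise redundancy of the 1978 Lempel–Ziv algorithm. In *Proc. Data Compression Conference*, 1999.
14. F. B. Knight. A predictive view of continuous time processes. *Ann. Probab.*, 3:573–596, 1975.
15. F. Ledrappier. Sur la condition de Bernoulli faible et ses applications. In *Théorie ergodique*, Lecture Notes in Math. 532, Springer, 1976.
16. G. Louchard and W. Szpankowski. On the average redundancy rate of the Lempel–Ziv code. *IEEE Trans. Inform. Theory*, 43:2–8, 1997.
17. J. W. Pitman. Uniform rates of convergence for Markov chain transition probabilities. *Z. Wahrsch. Verw. Gebiete*, 29:193–227, 1974.
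18. E. Plotnik, M. J. Weinberger and J. Ziv. Upper bounds on the probability of sequences emitted by finite-state sources and on the redundancy of the Lempel–Ziv algorithm. *IEEE Trans. Inform. Theory*, 38:66–72, 1992.
19. S. A. Savari. Redundancy of the Lempel–Ziv incremental parsing rule. *IEEE Trans. Inform. Theory*, 43:9–21, 1997.
20. P. C. Shields. Universal redundancy rates do not exist. *IEEE Trans. Inform. Theory*, 39:520–524, 1993.
21. P. C. Shields. *The ergodic theory of discrete sample paths*. Amer. Math. Soc., 1996.
22. J. Ziv and A. Lempel. Compression of individual sequences via variable-rate coding. *IEEE Trans. Inform. Theory*, 24:530–536, 1978.
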